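\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fx}{\mathbf{x}}
\newcommand{\besq}{\mathtt{BESQ}}
\newcommand{\PDIP}{\mathtt{PDIP}(\tfrac12,\tfrac12)}
\newcommand{\Dir}{\mathtt{Dir}(\tfrac12,\tfrac12,\tfrac12)}
\newcommand{\ol}{\overline}

\title[A short proof of stationarity for the 2-tree evolution]{A short proof of stationarity for the 2-tree evolution\\ related to the Aldous diffusion}
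\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forman, Pal, Rizzolo and Winkel constructed a Markov process of two masses and an interval partition whose unique stationary law is that of a 2-tree sampled from the Brownian continuum random tree. We give a short proof of their theorem. It works with the transition kernels of type-0 and type-1 interval partition evolutions rather than with marked L\'evy processes. A renewal equation yields a product formula for the type-2 evolution, and one occupation integral carries this formula through de-Poissonization. We also recover the total mass theorem and the recurrent extension of the Wright--Fisher diffusion.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Aldous's chain on binary trees \cite{Aldous} moves a uniformly chosen leaf to a uniformly chosen edge. He conjectured that it has a continuum analogue that preserves the law of the Brownian continuum random tree. On the way to constructing this analogue, Forman, Pal, Rizzolo and Winkel \cite{FPRW} built the evolution of a \emph{2-tree}. This consists of the masses of the two subtrees above a branch point, together with the ordered masses of the subtrees along the path from that branch point to the root. We give a short proof of their main theorem, Theorem \ref{thm:main} below, and of the results on which it rests.

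An \emph{interval partition} (IP) $\beta$ of mass $\|\beta\|$ is a family of disjoint open subintervals of $[0,\|\beta\|]$, called \emph{blocks}, whose lengths sum to $\|\beta\|$. Let $\cI$ be the set of those $\beta$ for which the \emph{diversity}
\[
 \sD_\beta(t)=\lim_{h\downarrow0}\sqrt{\pi h}\;\#\{(a,b)\in\beta\colon b-a>h,\ b\le t\}
\]
exists for all $t$. Its metric $d_\cI$ is recalled in Section \ref{sec:prel}. We write $\star$ for concatenation and $[x]$ for the partition with a single block of mass $x$, where $[0]=\emptyset$. Let $\ell(\beta)$ be the mass of the leftmost block of $\beta$, or $0$ if there is none, and define the remainder $r(\beta)$ by $\beta=[\ell(\beta)]\star r(\beta)$. The state spaces are
\begin{align*}
 \cI^\circ&=\{\beta\in\cI\colon\ell(\beta)>0\}\cup\{\emptyset\},\\
 \cJ^\circ&=\{(a,b,\beta)\in[0,\infty)^2\times\cI\colon a+b>0,\text{ and }\ell(\beta)=0\text{ if }ab=0\}\cup\{(0,0,\emptyset)\}.
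\end{align*}
On $\cJ^\circ$ we use the sum $d_\cJ$ of the coordinate metrics and the mass $\|(a,b,\beta)\|=a+b+\|\beta\|$. The condition for $ab=0$ is implicit in \cite{FPRW}. There, one top mass and $\beta$ stand for the leftmost block and the remainder of a single partition, so that $(a,0,\beta)$ and $(a,\ell(\beta),r(\beta))$ name the same initial state.

The dynamics have two ingredients. One is the $\cI$-valued \emph{type-1 evolution}, recalled in Section \ref{sec:prel}. The other is the squared Bessel process $\ff\sim\besq_x(-1)$ of dimension $-1$, started from $x$ and absorbed at its first zero $\zeta(\ff)$. The following restates \cite[Definition 1]{FPRW}.

\begin{definition}\label{def:type2}
A \emph{stage} started from $(x,\gamma,i)\in(0,\infty)\times\cI\times\{1,2\}$ is the process $(\ff(y),\gamma^y,i)$, $0\le y<\zeta(\ff)$, where the \emph{clock} $\ff\sim\besq_x(-1)$ is independent of the type-1 evolution $(\gamma^y)$ started from $\gamma$. The \emph{marked process} $X$ runs through successive stages. If a stage ends with $\theta=\gamma^{\zeta(\ff)}\neq\emptyset$, the next starts from $(\ell(\theta),r(\theta),3-i)$. If $\theta=\emptyset$, then $X$ is absorbed in an isolated state $\dagger$.

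The \emph{type-2 evolution} $T^y=(m_1^y,m_2^y,\alpha^y)$ is the image of $X^y$ under
\[
 (x,\gamma,1)\mapsto(x,\ell(\gamma),r(\gamma)),\qquad (x,\gamma,2)\mapsto(\ell(\gamma),x,r(\gamma)),\qquad\dagger\mapsto(0,0,\emptyset).
\]
To start it from $(a,b,\beta)$, take $X^0=(a,[b]\star\beta,1)$ if $a>0$, and $X^0=(b,\beta,2)$ if $a=0<b$. Its \emph{IP-valued variant} is the image of $X^y$ under $(x,\gamma,i)\mapsto[x]\star\gamma$ and $\dagger\mapsto\emptyset$.
\end{definition}

\begin{theorem}[{\cite[Theorems 2 and 3]{FPRW}}]\label{thm:type2}
The type-2 evolution is a Borel right Markov process on $(\cJ^\circ,d_\cJ)$, and its IP-valued variant is a path-continuous Hunt process on $(\cI^\circ,d_\cI)$. Their total mass is a $\besq(-1)$ process.
\end{theorem}

The \emph{degeneration time} $D$ is the first time at which at most one block remains, that is, at which the type-1 component of $X$ is empty. The non-degenerate states of unit mass form the sets
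\[
 \cJ_1^*=\{(a,b,\beta)\in\cJ^\circ\colon a+b+\|\beta\|=1;\ a,b,\|\beta\|<1\},\qquad
 \cI_1^*=\{\beta\in\cI^\circ\colon\|\beta\|=1,\ \beta\ne[1]\}.
\]
The \emph{de-Poissonization} of $T$, killed at degeneration, is
\begin{equation}\label{eq:dePoi}
 \ol T^u=\frac{T^{\rho(u)}}{\|T^{\rho(u)}\|},\quad 0\le u<\ol D:=\int_0^D\frac{dy}{\|T^y\|},\qquad\text{where}\quad\int_0^{\rho(u)}\frac{dy}{\|T^y\|}=u.
\end{equation}
Throughout, $\ol\beta\sim\PDIP$ is the partition of $[0,1]$ into the excursion intervals of a Brownian bridge. The Brownian 2-tree law $\ol\mu$ is the law of $(A_1,A_2,A_3\ol\beta)$, where $(A_1,A_2,A_3)\sim\Dir$ is independent of $\ol\beta$.

The \emph{2-tree evolution} $(\ol T_+^u,\,u\ge0)$ runs as $\ol T$ and, each time it is killed, restarts from an independent sample of $\ol\mu$. We denote these \emph{resampling times} by $V_1<V_2<\cdots$. The IP-valued variant is built in the same way from the IP-valued type-2 evolution, and restarts from $[A_1]\star[A_2]\star A_3\ol\beta$.

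\begin{theorem}[{\cite[Theorem 4]{FPRW}}]\label{thm:main}
The 2-tree evolution and its IP-valued variant are Borel right Markov processes on $(\cJ_1^*,d_\cJ)$ and $(\cI_1^*,d_\cI)$, respectively. The resampling times tend to infinity, and the IP-valued variant is continuous at all other times. The 2-tree evolution has $\ol\mu$ as its unique stationary distribution, and converges to it in total variation from every initial law.
\end{theorem}

Let $\phi(a,b,\beta)=(a,b,\|\beta\|)$, and let $\Lambda(a,b,c)$ be the law of $(a,b,c\ol\beta)$.

\begin{corollary}[{\cite[Theorem 5]{FPRW}}]\label{cor:WF}
Start the 2-tree evolution from $\Lambda(p)$, where $p\in[0,1)^3$ has sum $1$. Then $\phi(\ol T_+)$ is a Markov process, intertwined with $\ol T_+$ by $\Lambda$. Until one of its first two coordinates vanishes, it is a Wright--Fisher diffusion with parameters $(-\frac12,-\frac12,\frac12)$. It is recurrent and converges to its unique stationary law $\Dir$.
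\end{corollary}

\subsection{Earlier work and outline of the proof}

The proof in \cite{FPRW}, since incorporated into the memoir \cite{Memoir}, uses stable L\'evy processes whose jumps are marked by squared Bessel excursions. It develops two further constructions of the type-2 evolution, deletion clocking and interweaving, and a Markov-like property of the underlying point measures. Interweaving gives pseudo-stationarity for gamma initial masses. This is extended to other initial masses by Laplace inversion and continuity in the initial state, then to stopping times, and so to the time change \eqref{eq:dePoi}. For a related family of evolutions with emigration, Shi and Winkel \cite{SW2} prove pseudo-stationarity through scaling limits of Markov chains.

Our proof of Theorem \ref{thm:main} needs none of these steps. It is organized around a single sub-Markov kernel $Q_{s,t}$ on the half-line, which describes the leftmost block of a type-1 evolution (Lemma \ref{lem:Q}). A bound on $Q_{s,t}$ shows that there are finitely many stages (Proposition \ref{prop:finite}). A renewal equation shows that the two top masses move by $Q_{s,t}\otimes Q_{s,t}$ (Proposition \ref{prop:product}). Finally, a time change only reweights an occupation measure, so fixed-time laws for one gamma initial mass suffice to de-Poissonize (Proposition \ref{prop:qsd}). We take as known the published facts on types 0 and 1 listed in Section \ref{sec:prel}, a theory that \cite{FPRW} also assumes. We quote no result on type 2.

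Several ideas are borrowed. The product formula is a fixed-time counterpart of interweaving \cite[Section 3.5]{FPRW}. The comparison of stage lengths with a multiplicative random walk comes from \cite[Section 3.1]{FPRW}, where it is derived from overshoots of a stable process. We follow \cite[Section 3.2]{FPRW} in obtaining the strong Markov property from Meyer's theorem and Dynkin's criterion, and \cite[Section 4]{FPRW} in the final sum over resampling times and the use of the Rogers--Pitman criterion. Occupation measures are a familiar tool for quasi-stationary laws \cite{FKMP} and for time changes of self-similar processes \cite{DDK}.

\section{Type-1 evolutions: preliminaries and the leftmost block}

\subsection{Preliminaries}\label{sec:prel}

Match finitely many blocks $U_j$ of $\beta$ with blocks $U_j'$ of $\gamma$, preserving their order. The distortion of the matching is the largest of the following: the differences of diversity at matched blocks, the difference of total diversities, and $\sum_j\big||U_j|-|U_j'|\big|$ plus the unmatched mass of either partition. Then $d_\cI(\beta,\gamma)$ is the infimum of all distortions. By \cite{Metrics}, the space $(\cI,d_\cI)$ is Lusin, mass and scaling are continuous, and $d_\cI$-convergence implies Hausdorff convergence of the sets $C_\beta=[0,\|\beta\|]\setminus\bigcup_{U\in\beta}U$. The definition gives
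\begin{equation}\label{eq:concat}
 d_\cI([x]\star\beta,[x']\star\beta')\le|x-x'|+d_\cI(\beta,\beta'),\qquad x,x'\ge0.
\end{equation}
Since $\ell(\beta)=\inf(C_\beta\setminus\{0\})\le\|\beta\|$ for $\beta\neq\emptyset$, the function $\ell$ is upper semicontinuous. The map $r$ has a Borel graph and is therefore Borel. All our state spaces are Borel subsets of Lusin spaces, hence Lusin.

We write $G_c$ for a gamma variable of shape $c$ and rate $1$; different such variables in one expression are independent. For $\ff\sim\besq_x(-1)$ we have $\zeta(\ff)\stackrel{d}{=}x/(2G_{3/2})$, see \cite{GY}. As $\bE[1/G_{3/2}]=2$, this lifetime has mean $x$. For $s\ge0$ put
\[
 \nu_s=\text{law of }2sG_{1/2},\qquad \pi_s=\text{law of }2sG_{1/2}\,\ol\beta,
\]
with $\ol\beta$ independent of $G_{1/2}$. Equivalently, $\pi_s$ is the law of the excursion intervals that a Brownian motion completes before an independent exponential time of mean $2s$ \cite[Proposition 2.2]{PD}. For $s>0$ this partition is non-empty and has no leftmost block.

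For $y>0$, the kernel $\kappa_y(\beta,\cdot\,)$ is the law of the following partition. Throw Poisson points on $[0,\|\beta\|]$ at rate $1/(2y)$, and delete the blocks that receive none. Independently, replace each block that receives $k\ge1$ points by a block of mass $2yG_{k-1/2}$ followed by an independent $\pi_y$-distributed partition. The kernel $\widetilde\kappa_y$ adds one more independent $\pi_y$-distributed partition at the far left. These are the kernels of \cite[Section 1.1]{PD} with $\alpha=\frac12$. Indeed, with $q=1/(2y)$, summing over $k$ shows that the block replacing a surviving block of mass $b$ has the Laplace transform $\sqrt{(q+\lambda)/q}\,(e^{bq^2/(q+\lambda)}-1)/(e^{bq}-1)$ used there.

\begin{enumerate}[label=(F\arabic*),leftmargin=1.2cm]
\item\label{F1} \cite[Theorems 1.2 and 1.3]{PD} The families $(\kappa_y)$ and $(\widetilde\kappa_y)$ are the semigroups of path-continuous Hunt processes on $(\cI,d_\cI)$, the \emph{type-1} and \emph{type-0 evolutions}. Both semigroups are weakly continuous in the initial state. If $(\gamma^y)$ is an evolution of either type, so is $(c\gamma^{y/c})$ for $c>0$.
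\item\label{F2} \cite[Theorem 1.4]{PD} The total mass is $\besq(0)$ for type 1 and $\besq(1)$ for type 0.
\item\label{F3} (\cite[Proposition 3.15]{PD}; see also \cite[Section 2.3]{SW1}.) Let $x>0$. Up to the stopping time at which its initial leftmost block vanishes, a type-1 evolution started from $[x]\star\beta$ is distributed as $([\ff(y)]\star\beta^y,\ y\le\zeta(\ff))$. Here $\ff\sim\besq_x(-1)$, and $(\beta^y)$ is an independent type-0 evolution started from $\beta$.
\end{enumerate}
Since $\pi_s=\widetilde\kappa_s(\emptyset,\cdot\,)$, the semigroup property gives
\begin{equation}\label{eq:entrance}
 \pi_s\widetilde\kappa_y=\pi_{s+y}.
\end{equation}
The form of $\kappa_y$ also shows that in Definition \ref{def:type2}, almost surely on $\{\theta\ne\emptyset\}$, we have $\ell(\theta)>0$, while $r(\theta)$ is non-empty and has no leftmost block.

As in \cite{FPRW}, a \emph{Borel right Markov process} is a right-continuous strong Markov process on a Lusin space with a Borel semigroup. We use two general results.

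\emph{Restarting} (\cite[Th\'eor\`eme 1]{Meyer}, \cite[Theorem 1.7]{Werner}). Take a Borel right Markov process with positive lifetime. Restart it at each death from a law that is either fixed or a Borel function of the left limit of the path at death. The result is right-continuous and strong Markov up to the limit of the restart times. Its semigroup is Borel, being a sum, over the number of restarts, of iterated integrals of Borel kernels.

\emph{Dynkin's criterion} (see \cite{RP}). Let $X$ be strong Markov and let $\psi$ be a Borel map with a Borel right inverse. If the law of the process $\psi(X)$ depends on $X^0$ only through $\psi(X^0)$, then $\psi(X)$ is strong Markov. Its semigroup is Borel if that of $X$ is.

\subsection{The leftmost block}

For $x\ge0$ and $0\le s<t$, start a type-1 evolution $(\gamma^y)$ from $[x]\star\beta$ with $\beta\sim\pi_s$, and define a sub-probability measure on $(0,\infty)$ by
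\[
 Q_{s,t}(x,\cdot\,)=\bP\big(\ell(\gamma^{t-s})\in\cdot\,,\ \gamma^{t-s}\ne\emptyset\big).
\]

\begin{lemma}\label{lem:Q}
In this setting, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1cm]
\item Restricted to $\{\gamma^{t-s}\neq\emptyset\}$, the law of $(\ell(\gamma^{t-s}),r(\gamma^{t-s}))$ is $Q_{s,t}(x,\cdot\,)\otimes\pi_t$. Hence $Q_{s,u}Q_{u,t}=Q_{s,t}$ for $s<u<t$.
\item If $x>0$, $\ff\sim\besq_x(-1)$ and $S=s+\zeta(\ff)$, then
\[
 Q_{s,t}(x,\cdot\,)=\bP(\ff(t-s)\in\cdot\,,\ S>t)+\bE[Q_{S,t}(0,\cdot\,);\ S<t].
\]
\item $\nu_sQ_{s,t}=(s/t)\,\nu_t$ for $s>0$.
\item $Q_{s,t}(0,\cdot\,)\le\bP(2(t-s)G_{1/2}/W\in\cdot\,)$, where $W\sim\mathtt{Beta}(\frac12,1)$ is independent of $G_{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y=t-s$. In the description of $\kappa_y$, let $U$ be the first block to receive a point, $K$ the number of points in $U$, and $\beta'$ the part of the initial partition to the right of $U$. The block $U$ exists precisely when $\gamma^y\ne\emptyset$. Given $K$ and $\beta'$, the mass $\ell(\gamma^y)=2yG_{K-1/2}$ is independent of $r(\gamma^y)$, which has law $\widetilde\kappa_y(\beta',\cdot\,)$. By \eqref{eq:entrance}, it suffices to show that, given that $U$ exists, $\beta'$ has law $\pi_s$ and is independent of $K$.

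This is clear if $U$ is the block $[x]$. Otherwise, realize $\beta$ by a Brownian motion and an exponential time, and extend the Poisson points to the whole time axis. Then $U$ is the first excursion interval to contain a point, and it exists if that excursion ends before the exponential time. The claim follows from the strong Markov property at the end of that excursion and the lack of memory of the exponential time.

(ii) Use \ref{F3}. Given $\ff$, the state at time $\zeta(\ff)$ has law $\pi_S$ by \eqref{eq:entrance}. Now apply the strong Markov property at that time.

(iii) A block of small mass $x$ receives one point with probability $x/(2t)+O(x^2)$ under $\kappa_t$, and more with probability $O(x^2)$. So $x^{-1}Q_{0,t}(x,\cdot\,)\to\nu_t/(2t)$ in total variation as $x\downarrow0$. Take this limit in $Q_{0,s}Q_{s,t}=Q_{0,t}$.

(iv) Drop the requirement in (i) that the excursion ends before the exponential time. This bounds $Q_{s,t}(0,\cdot\,)$ by the law of $2yG_{K-1/2}$, where $K$ is now the number of points in the first Brownian excursion to contain any. Excursion lengths have intensity proportional to $b^{-3/2}db$, so $\bP(K=k)$ is proportional to $\int_0^\infty b^{k-3/2}e^{-b}db/k!=\Gamma(k-\frac12)/k!$ for $k\geq1$. Thus $\bE[z^K]=1-\sqrt{1-z}$, and
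\[
 \bE\big[e^{-\lambda G_{K-1/2}}\big]=\bE\big[(1+\lambda)^{1/2-K}\big]=\sqrt{1+\lambda}-\sqrt\lambda=\int_0^1\Big(1+\frac\lambda w\Big)^{-1/2}\frac{dw}{2\sqrt w}.
\]
This is the Laplace transform of $G_{1/2}/W$.
\end{proof}

\begin{lemma}\label{lem:rc}
For any type-1 evolution, $y\mapsto(\ell(\gamma^y),r(\gamma^y))$ is a.s.\ right-continuous.
\end{lemma}

\begin{proof}
The pair is continuous wherever $\ell(\gamma^y)=0$, because $\ell$ is upper semicontinuous and $d_\cI(\beta,r(\beta))\le\ell(\beta)$ by \eqref{eq:concat}. Now fix $\varepsilon>0$. The set $\{\ell\ge\varepsilon\}$ is closed, so the process lies in it at its first entrance time $\tau$, if this is finite. By \ref{F3}, the pair is continuous on $[\tau,\tau')$, where $\tau'$ is the time at which the leftmost block of $\gamma^\tau$ vanishes. Repeat from time $\tau'$. The lengths of the resulting intervals stochastically dominate independent copies of $\varepsilon/(2G_{3/2})$. Hence the intervals do not accumulate, and they cover $\{y\colon\ell(\gamma^y)\ge\varepsilon\}$. Let $\varepsilon\downarrow0$ along a sequence.
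\end{proof}

\section{Type-2 evolutions}

\subsection{Finiteness of the number of stages}

Let $Y_0=0$, and let $Y_n$ be the time at which the $n$th stage ends, with $Y_n$ held constant after absorption. Put $\Delta_n=Y_{n+1}-Y_n$ and $\zeta=\lim_nY_n$.

\begin{proposition}\label{prop:finite}
From any initial state other than $\dagger$, there are a.s.\ finitely many stages, and $D<\zeta<\infty$.
\end{proposition}

\begin{proof}
Let $\theta_n$ be the state of the IP-valued variant at time $Y_n$. The mean lifetime of a clock equals its initial mass, and the mass of the independent type-1 evolution has constant mean by \ref{F2}. So $\bE[Y_n+\|\theta_n\|]=\|\theta_0\|$ for all $n$. Hence $\zeta<\infty$ and $\Delta_n\to0$ a.s.

For a finite, possibly empty list $\fx=(x_1,\ldots,x_k)$, let $\Pi_s(\fx)$ be the law of
\[
 [x_1]\star\beta_1\star\cdots\star[x_k]\star\beta_k,\qquad\text{with independent }\beta_j\sim\pi_s.
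\]
By the form of $\kappa_y$, the law of $\theta_1$ given $Y_1$ is a mixture of the laws $\Pi_{Y_1}(\fx)$ over lists with positive entries. Use this mixture to start a Markov chain $(Y_n,\fx_n)_{n\ge1}$ that stops at the empty list and otherwise steps from $(s,\fx)$ as follows.
\begin{quote}
Set $t=s+x_1/(2G_{3/2})$ and replace $x_1$ by $0$. Then move the entries independently by $Q_{s,t}$, deleting those that are killed. The new state is $t$ with the new list.
\end{quote}
The kernel $\kappa_{t-s}$ acts independently on the pieces $[x_j]\star\beta_j$, and Lemma \ref{lem:Q}(i) applies to each piece. By induction on $n$, we therefore obtain the true joint law of $(Y_1,\ldots,Y_n,\theta_n)$ by running the chain and then sampling $\theta_n$ from $\Pi_{Y_n}(\fx_n)$. So it suffices to show that the chain reaches the empty list.

Let $B_n$ be the event that $\fx_n$ is non-empty and its first entry survives the next step. Let $\cG_n$ be the history of the chain up to and including the choice of $Y_{n+1}$. On $B_n$, the length $\Delta_{n+1}$ is the new value of that entry divided by a fresh copy of $2G_{3/2}$. Lemma \ref{lem:Q}(iv) gives
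\[
 \bP(B_n,\ \Delta_{n+1}/\Delta_n\in\cdot\mid\cG_n)\le\bP(R\in\cdot\,),\qquad R=\frac{G_{1/2}}{WG_{3/2}}.
\]
As $WG_{3/2}\stackrel{d}{=}G_{1/2}$, the variable $\log R$ is symmetric and non-degenerate, so a random walk with these increments oscillates. With $R_j$ independent copies of $R$, it follows that for each $n$,
\begin{equation}\label{eq:walk}
 \bP(B_j\text{ holds and }\Delta_{j+1}<\Delta_n\text{ for all }j\ge n)\le\bP(R_1\cdots R_j<1\text{ for all }j\ge1)=0.
\end{equation}
Suppose the list never becomes empty. Its length cannot increase, so $B_j$ holds for all large $j$. Since $0<\Delta_j\to0$, there are arbitrarily large $n$ with $\Delta_{j+1}<\Delta_n$ for all $j\ge n$. So one of the null events in \eqref{eq:walk} occurs.

Finally, the type-1 component is empty at the end of the last stage. It a.s.\ became empty strictly earlier, since the lifetime of each clock has a density and is independent of the accompanying type-1 evolution. Thus $D<\zeta$.
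\end{proof}

\subsection{The Markov property and the total mass}

\begin{proof}[Proof of Theorem \ref{thm:type2}]
1. \emph{The marked process.} The pair formed by a clock and an independent type-1 evolution has continuous paths, and its semigroup preserves bounded continuous functions by \ref{F1}. It is therefore strong Markov, and remains so when killed at $\zeta(\ff)$. The state that follows a stage is a Borel function of the left limit at its end. By the restarting theorem and Proposition \ref{prop:finite}, $X$ is a Borel right Markov process.

2. \emph{Paths.} The type-2 evolution is right-continuous by Lemma \ref{lem:rc}. The IP-valued variant is continuous within stages by \eqref{eq:concat}. At the end of a stage it tends to $\theta=[\ell(\theta)]\star r(\theta)$, which is its next value. So it is continuous, and in particular quasi-left-continuous.

3. \emph{Forgetting the mark.} Dynkin's criterion applies to the IP-valued variant, whose law does not depend on the label $i$. A triple $(a,b,\beta)$ with $ab=0$ has only one preimage. If $a,b>0$, there are two, namely $(a,[b]\star\beta,1)$ and $(b,[a]\star\beta,2)$. For either of them, \ref{F3} lets us write
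\begin{equation}\label{eq:sym}
 T^y=(\ff_1(y),\ff_2(y),\beta^y),\qquad y<\sigma:=\zeta(\ff_1)\wedge\zeta(\ff_2),
\end{equation}
where $\ff_1\sim\besq_a(-1)$, $\ff_2\sim\besq_b(-1)$ and the type-0 evolution $(\beta^y)$ from $\beta$ are independent. Let $j$ be the a.s.\ unique index with $\ff_j(\sigma)>0$. Whether or not the block that vanished was the clock, we have $X^\sigma=(\ff_j(\sigma),\beta^\sigma,j)$. By the strong Markov property of $X$ at $\sigma$, both preimages give the same law for $T$. So Dynkin's criterion applies to $T$ as well.

4. \emph{Total mass.} The process $M_y=\|T^y\|$ is continuous. By \ref{F2}, within each stage it is the sum of independent $\besq(-1)$ and $\besq(0)$ processes. As there are finitely many stages, $M_y+y\wedge\zeta$ is a continuous local martingale with quadratic variation $4\int_0^yM_z\,dz$. Thus $M$ solves $dM_y=-dy+2\sqrt{M_y}\,dB_y$, for a Brownian motion $B$, until it is absorbed at its first zero $\zeta$. This characterizes $\besq(-1)$.
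\end{proof}

\section{Stationarity and the Wright--Fisher projection}

\subsection{Pseudo-stationarity}

\begin{proposition}\label{prop:product}
Let $0\le s<t$ and $a,b\ge0$ with $a+b>0$. For a type-2 evolution started from $(a,b,\beta)$ with $\beta\sim\pi_s$,
\begin{equation}\label{eq:product}
 \bP(T^{t-s}\in\cdot\,,\ D>t-s)=Q_{s,t}(a,\cdot\,)\otimes Q_{s,t}(b,\cdot\,)\otimes\pi_t.
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$. Suppose that $a>0$, let $\ff\sim\besq_a(-1)$ be the first clock, and put $S=s+\zeta(\ff)$. We claim that each side of \eqref{eq:product}, written as $H_s(a,b)$, satisfies
\[
 H_s(a,b)=\bP(\ff(t-s)\in\cdot\,,\ S>t)\otimes Q_{s,t}(b,\cdot\,)\otimes\pi_t
 +\bE\Big[\int Q_{s,S}(b,dx)\,H_S(0,x);\ S<t\Big].
\]
For the left side, condition on $\ff$ and apply Lemma \ref{lem:Q}(i) to the type-1 evolution of the first stage, at time $(S\wedge t)-s$. For the right side, expand $Q_{s,t}(a,\cdot\,)$ by Lemma \ref{lem:Q}(ii), and on $\{S<t\}$ use $Q_{s,t}=Q_{s,S}Q_{S,t}$ in the second factor. If $a=0$, the same holds with the two masses exchanged.

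Let $h(s,a,b)\in[-1,1]$ be the difference of the two sides of \eqref{eq:product} on a fixed Borel set. Subtracting the two equations gives the case $n=1$ of
\[
 h(s,a,b)=\bE\big[h(s+Y_n,m_1^{Y_n},m_2^{Y_n});\ Y_n<D\wedge(t-s)\big].
\]
On $\{Y_1<D\}$, given $Y_1$ and the top masses at that time, $\alpha^{Y_1}$ has law $\pi_{s+Y_1}$ by Lemma \ref{lem:Q}(i). The process thus restarts from a law of the same form, and the identity follows for all $n$ by induction. By Proposition \ref{prop:finite}, $|h(s,a,b)|\le\bP(Y_n<D)\to0$.
\end{proof}

Put $\mu_t=\nu_t\otimes\nu_t\otimes\pi_t$. By beta-gamma algebra, a sample from $\mu_t$ is a sample from $\ol\mu$ multiplied by an independent mass $2tG_{3/2}$. Integrating \eqref{eq:product} against $\nu_s(da)\nu_s(db)$ and using Lemma \ref{lem:Q}(iii), we obtain
\begin{equation}\label{eq:pseudo}
 \bP_{\mu_s}(T^{t-s}\in\cdot\,,\ D>t-s)=(s/t)^2\,\mu_t,\qquad0<s<t.
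\end{equation}

\subsection{De-Poissonization}

Start $T$ from a non-degenerate state. Then $0<D<\zeta$, and the total mass is continuous and positive on $[0,D]$. So \eqref{eq:dePoi} is well defined, with $0<\ol D<\infty$. By \ref{F1} and Bessel scaling, $(cT^{y/c})$ is a type-2 evolution started from $cT^0$, and it has the same de-Poissonization as $T$. Hence
\begin{equation}\label{eq:scaling}
 \text{the law of $\ol T$ depends on $T^0$ only through $T^0/\|T^0\|$.}
\end{equation}

\begin{proposition}\label{prop:qsd}
The killed process $\ol T$ is a Borel right Markov process on $\cJ_1^*$. Its IP-valued variant is one on $\cI_1^*$, and is continuous until it is killed. The sub-Markov semigroup $(\ol P_u)$ of $\ol T$ satisfies
\begin{equation}\label{eq:qsd}
 \ol\mu\,\ol P_u=e^{-2u}\,\ol\mu,\qquad u\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Path regularity and Borel measurability are inherited from Theorem \ref{thm:type2}. Set $\rho(u)=D$ for $u\ge\ol D$. Then $(\rho(u))$ is a continuous non-decreasing family of stopping times in the right-continuous filtration $(\cF^y)$ of $T$. If $\tau$ is a stopping time of $(\cF^{\rho(u)})$, then $\rho(\tau)$ is one of $(\cF^y)$. On $\{\tau<\ol D\}$, the process $\ol T^{\tau+\cdot}$ is the de-Poissonization of $T^{\rho(\tau)+\cdot}$. So the strong Markov property of $\ol T$ follows from that of $T$ and \eqref{eq:scaling}. The same argument applies to the IP-valued variant.

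By \eqref{eq:scaling}, we may start $\ol T$ from $\ol\mu$ by starting $T$ from $\mu_1$. For bounded Borel $g$, the substitution $y=\rho(u)$ and \eqref{eq:pseudo} give
\[
 \int_0^\infty\ol\mu\,\ol P_ug\,du
 =\bE_{\mu_1}\!\int_0^Dg\Big(\frac{T^y}{\|T^y\|}\Big)\frac{dy}{\|T^y\|}
 =\ol\mu(g)\int_1^\infty\frac1{t^2}\,\bE\Big[\frac1{2tG_{3/2}}\Big]dt
 =\frac{\ol\mu(g)}2.
\]
Apply this with $\ol P_vg$ in place of $g$. The function $F(v)=\ol\mu\,\ol P_vg$ then satisfies $F(v)=2\int_v^\infty F(u)\,du$ for all $v\ge0$. Hence $F(v)=e^{-2v}F(0)$.
\end{proof}

\subsection{Resampling and stationarity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The time $V_1=\ol D$ is finite. By \eqref{eq:qsd}, the later gaps $V_{j+1}-V_j$ are independent exponential variables of rate $2$, so $V_j\to\infty$. The Markov and continuity statements now follow from Proposition \ref{prop:qsd} and the restarting theorem.

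For $j\ge1$, the piece of the process that begins at $V_j$ starts from $\ol\mu$ and is independent of $V_j$. By \eqref{eq:qsd},
\[
 \bP(\ol T_+^u\in\cdot\,,\ V_j\le u<V_{j+1})=\bE\big[e^{-2(u-V_j)};\ V_j\le u\big]\,\ol\mu.
\]
The sum over $j\ge1$ is a multiple of $\ol\mu$. Comparing total masses gives, for every initial law,
\begin{equation}\label{eq:after}
 \bP(\ol T_+^u\in\cdot\,,\ V_1\le u)=\bP(V_1\le u)\,\ol\mu.
\end{equation}
If the initial law is $\ol\mu$, then \eqref{eq:qsd} gives the same identity on $\{V_1>u\}$, so $\ol\mu$ is stationary. In general, \eqref{eq:after} bounds the total variation distance between the law of $\ol T_+^u$ and $\ol\mu$ by $\bP(V_1>u)$, which tends to $0$. In particular, there is no other stationary law.
\end{proof}

\subsection{The three-mass process}

We use two more published results here. First, a type-0 evolution started from $c\ol\beta$ is, at each fixed time, distributed as $\ol\beta$ multiplied by an independent mass \cite[Theorem 1.5]{PD}. Second, call a random triple \emph{balanced} if its law is a mixture of the laws $\Lambda(p)$. Suppose that a Markov process $Z$ is balanced at each fixed time whenever $Z^0$ is. Then, from balanced initial laws, $\phi(Z)$ is Markov, and $Z^y$ has conditional law $\Lambda(\phi(Z^y))$ given $(\phi(Z^z),\,z\le y)$. This is the intertwining criterion of Rogers and Pitman \cite[Theorem 2]{RP}.

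\begin{proof}[Proof of Corollary \ref{cor:WF}]
Start a type-1 evolution from $[b]\star c\ol\beta$, and repeat the proof of Lemma \ref{lem:Q}(i) with a Brownian bridge of length $c$. By the strong Markov property of the bridge, given $U$ and $K$, the partition $\beta'$ is a scaled $\PDIP$. As before, $r(\gamma^y)$ has conditional law $\widetilde\kappa_y(\beta',\cdot\,)$. So, given $\gamma^y\ne\emptyset$, the normalized remainder $r(\gamma^y)/\|r(\gamma^y)\|$ is a $\PDIP$ independent of $(\ell(\gamma^y),\|r(\gamma^y)\|)$.

Now let $T^0$ be balanced. Conditioning on the clock of each stage in turn shows that $T^{Y_n}$ is balanced given $Y_n$, and that $T^y$ is balanced given $\{Y_n\le y<Y_{n+1}\}$. Hence $T^y$ is balanced, and it has conditional law $\Lambda(\phi(T^y))$ given the past of $\phi(T)$. This last property extends to stopping times of $\phi(T)$ with countably many values. It extends to $\rho(u)$ by approximation from above, since $T$ is right-continuous and $\Lambda$ is weakly continuous. As $D$ is also a stopping time of $\phi(T)$, the triple $\ol T^u$ is balanced given $\{u<\ol D\}$. By \eqref{eq:after}, $\ol T_+^u$ is balanced. This proves the Markov property and the intertwining.

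Suppose that $p_1,p_2>0$. By \eqref{eq:sym} and \ref{F2}, up to time $\sigma$ the three masses are independent squared Bessel processes of dimensions $-1,-1,1$. By the form of $\widetilde\kappa_y$, the partition $\beta^\sigma$ is a.s.\ non-empty with no leftmost block. So $\sigma<D$, and $\sigma$ is the first zero of $m_1m_2$. The de-Poissonization of such a Bessel triple is the Wright--Fisher$(-\frac12,-\frac12,\frac12)$ diffusion, as defined in \cite[Section 4.3]{FPRW} following Pal \cite{Pal}. If $p_1p_2=0$, this part of the claim is vacuous.

Finally, $\phi(\ol T_+)$ takes independent $\Dir$ values at the resampling times, so it is recurrent. Stationarity, convergence and uniqueness follow from Theorem \ref{thm:main} by projection.
\end{proof}

\end{document}
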